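\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tc}{\tilde c}
\newcommand{\p}{\mathbf p}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Shadow Weight at Every Momentum in the Doped Hubbard and t-J Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster calculations by Haas, Moreo, and Dagotto suggested that short range antiferromagnetism leaves photoemission (PES) weight above the Fermi momentum $\p_F$ in underdoped models of the cuprates. We prove lower bounds on this weight that hold at each momentum, at nonzero doping $\delta$, and on arbitrarily large lattices. In the two dimensional Hubbard model at strong coupling and low doping, the weight tends to 50\% at every momentum other than $(\pi,\pi)$. Near that point it is bounded below by the singlet probability of a single bond, with an optimal constant. Its largest deficit is of order $\min(1,\delta\sqrt{U/t})$, from above and from below, which fixes the doping scale of the effect. In the t-J model with any fixed $J\le t$, the weight exceeds 10\% at every momentum above $\p_F$ throughout a nonzero doping interval. Finally, at strong coupling, order on a finite length scale forces the lines at $\p$ and $\p+(\pi,\pi)$ to overlap in energy.
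\end{abstract}

\maketitle

Whether short range antiferromagnetic correlations leave a visible trace in the photoemission (PES) spectra of the cuprates is an old question. Kampf and Schrieffer \cite{KS} argued that they should produce ``shadow bands'', displaced from the main band by $\Q=(\pi,\pi)$, and hence weight above the noninteracting Fermi momentum $\p_F$. Aebi et al.\ \cite{aebi} reported such a signal in Bi2212, although it was later traced to a structural distortion \cite{mans}. Haas, Moreo, and Dagotto \cite{HMD} studied the effect numerically. On an $8\times8$ Hubbard cluster with $U/t=8$ they found that PES carries 23\% of the weight at $(3\pi/4,3\pi/4)$ at half-filling, about 10\% at 13\% doping, and 4\% at 30\% doping. Small t-J clusters showed the same trend. They concluded that the local spin arrangement is responsible and that a correlation length of about two lattice spacings suffices. Vilk \cite{vilk} argued that a dispersing shadow band needs a much longer one.

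How much of this can be established for a large doped system? At half-filling the weight has a formal expansion in $t/U$ \cite{SW,EE}, and both the Mott gap \cite{grover} and N\'eel order \cite{chadha,MS} have recently been proved at large $U$. With doping, sum rules \cite{sum} control the average over the Brillouin zone, but they allow a pocket of holes in which the weight vanishes. This happens in Nagaoka's ferromagnet \cite{nagaoka}. The rigorous pointwise estimates of Lapa \cite{lapa} limit the departure from free electrons, and so give no lower bound above $\p_F$ in the ground state. We know of no earlier lower bound of that kind for the doped two dimensional models.

We provide such bounds below, with no assumption about the phase of the system. They hold for doping below a threshold that is independent of the lattice size. We do not compute the threshold, so the percentages of Ref.~\cite{HMD} at 13\% doping are not themselves proved.

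We begin with the Hubbard model on an even $L\times L$ torus of $N$ sites,
\begin{equation}
H=K+V=-t\sum_{\av{xy}\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+U\sum_xD_x ,
\end{equation}
where $D_x=n_{x\uparrow}n_{x\downarrow}$. The bare band is $\epsilon_\p=-2t(\cos p_x+\cos p_y)$. Averages are taken in the grand canonical state at temperature $T$. At $T=0$ we allow any mixture of ground states that is invariant under lattice symmetries, spin rotations, and phase rotations. We take $\mu\le U/2$ and doping $\delta=1-\av n\ge0$.

The spectral function $A(\p,\omega)$ has unit weight per spin, and $\omega$ is not shifted by $\mu$. The PES intensity is $I(\p,\omega)=f(\omega-\mu)A(\p,\omega)$, with $f$ the Fermi function. Its integral $n(\p)=\av{c^\dagger_{\p\uparrow}c_{\p\uparrow}}$ is the percentage reported in Ref.~\cite{HMD}. That work judged observability by peak heights. We use integrated weight, taking its marginal value of 10\% as a yardstick.

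Let $s_{xy}$ project on the singlet of two singly occupied sites, and let $\chi=\av{s_{xy}}$ for nearest neighbors. Let $\chi_H$ be the value of $\chi$ in the ground state of the infinite Heisenberg model. Thus the largest eigenvalue of the sum of $s_{xy}$ over the bonds of an $\ell\times\ell$ box is $2\ell^2\chi_H+o(\ell^2)$. One has $\chi_H>1/2$ \cite{note}, and numerically $\chi_H\approx0.585$ \cite{sandvik}.

By the \emph{strong coupling limit} we mean any sequence of states with $L,U/t\to\infty$ and $\delta,T/t\to0$, at arbitrary relative rates. On passing to a subsequence, we may assume that $\p$ and the averages of all local operators converge. Every sequence has such a subsequence. The estimates below therefore hold, to any given accuracy, for all parameters beyond fixed thresholds. In the limiting state, let $\varphi$ be the infimum, over finite regions, of the probability that the region has maximal total spin.

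\medskip\noindent\textbf{Theorem 1.} \emph{In the strong coupling limit the following hold.}

\emph{(a) Uniformly in $\p$,}
\begin{equation}
\frac{\chi}{2\chi_H}-o(1)\le\frac{1-\varphi}{2}-o(1)\le n(\p)\le\frac12+o(1).
\label{main}
\end{equation}

\emph{(b) If $\p$ stays away from $\Q$, then $n(\p)\to1/2$. The line $2I(\p,\cdot)$ converges weakly, together with its first moment, to a probability measure $\nu_\p$ on $[-4t,4t]$ with mean $(1-2\chi)\epsilon_\p$.}
\medskip

The correlation length does not enter. Away from $\Q$, the integrated weight does not depend on the spin state at all, and the jump of $n(\p)$ at any hole pocket tends to zero. Near $\Q$ the weight is protected by singlets on single bonds. The bound $\chi/2\chi_H$ is attained by the undoped ground state, where $n(\p)\to1/2$, and by Nagaoka's state, where $\chi=n(\Q)=0$.

\emph{Proof.} (i) \emph{Energy and chemical potential.} Write $c=\tc+\eta$ with $\eta_{x\sigma}=c_{x\sigma}n_{x,-\sigma}$. Split $K=K_0+K_++K_-$ according to the change in the number of doubly occupied sites. Let $h_x$ project on an empty site and let $d=\av{D_x}$, so that $\av{h_x}=\delta+d$. Define
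\begin{equation}
W_{xy}=h_x+h_y-\sum_\sigma(\tc^\dagger_{x\sigma}\tc_{y\sigma}+{\rm h.c.})\ge0,
\end{equation}
and let $W$ be its average on a bond. Per site, the motion of holes contributes $2tW-4t(\delta+d)$ to the energy. The motion of doubly occupied sites contributes at least $-4td$.

Next, $K_+=-t\sum_xY_x$, where $Y_x=\sum_eY_{xe}$, the sum runs over the four unit vectors, and $Y_{xe}=\sum_\sigma\eta^\dagger_{x\sigma}\tc_{x+e,\sigma}$. One has $Y^\dagger_{xe}Y_{xe}=2s_{x,x+e}$. For $e\ne e'$, the product $Y_{xe'}^\dagger Y_{xe}$ needs a hole at $x+e'$ and leaves one at $x+e$, so its average is at most $2(\delta+d)$ in modulus. Hence $\av{Y_x^\dagger Y_x}\le8\chi+24(\delta+d)$. Since $Y_x=D_xY_x$, the terms $K_\pm$ contribute at least
\[
-2t\sqrt{d\av{Y_x^\dagger Y_x}}\ge-(U-8t)d-\frac{t^2\av{Y_x^\dagger Y_x}}{U-8t}.
\]
The energy per site therefore obeys
\begin{equation}
E\ge-4t\delta+2tW-\frac{t^2[8\chi+24(\delta+d)]}{U-8t}.
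\label{lower}
\end{equation}
For any trial density matrix with energy $E'$ and doping $\delta'$, the variational principle gives
\begin{equation}
E+\mu\delta\le E'+\mu\delta'+T\ln4 .
\label{var}
\end{equation}
A fully polarized band with a small disc of holes around $\Q$ has
\begin{equation}
E'\le-4t\delta'+2\pi t\delta'^2+O(t/L),
\label{pol}
\end{equation}
because $\epsilon_{\Q+\mathbf q}\ge4t-tq^2$. Taking $\delta'=\delta$ and using $\|K\|\le4tN$ shows that $d=O(t/U)$. Then $E\ge-o(t)$ by (\ref{lower}). A fixed small $\delta'$ now gives $\liminf\mu\ge4t-2\pi t\delta'$, and so
\begin{equation}
\liminf\mu\ge4t .
\label{mu}
\end{equation}

(ii) \emph{Locality.} The map $\cL O=[O,H]$ is self-adjoint for the scalar product $(O,O')=\av{\{O^\dagger,O'\}}$, and $A(\p,\cdot)$ is its spectral measure in $c_\p$. Omitted spin indices are $\uparrow$. For a local fermionic operator $O$, put $O_\p=N^{-1/2}\sum_xe^{-i\p\cdot x}\tau_xO$, with $\tau_x$ the translation by $x$. Then
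\begin{equation}
(O_\p,O'_\p)=\sum_xe^{-i\p\cdot x}\av{\{O^\dagger,\tau_xO'\}}.
\label{local}
\end{equation}
Only finitely many terms are nonzero. This is what makes our estimates pointwise in $\p$.

In particular $(\cL-U)\eta_\p=[\eta_0,K]_\p$ has norm $O(t)$, so the spectral weight of $\eta_\p$ below $3U/4$ is $O(t^2/U^2)$. Above that energy $f\le e^{-U/4T}$. Therefore
\begin{equation}
\av{\eta_\p^\dagger\eta_\p}=O(t^2/U^2),\qquad(\cL-z)^{-1}\eta_\p\to0
\label{eta}
\end{equation}
for nonreal $z$. As $(\tc_\p,\tc_\p)=(1+\delta)/2$, the upper bound in (\ref{main}) follows. Also $\int(\omega-\epsilon_\p)^2I\,d\omega=U^2\av{\eta^\dagger_\p\eta_\p}$ stays bounded.

(iii) \emph{The limiting operator.} Represent the limiting state by a vector $\Omega$ (the GNS construction). Translations act by unitaries $\mathcal T_x$ that fix $\Omega$. All sites are singly occupied in $\Omega$, so $P_{xy}=1-2s_{xy}$ exchanges two spins. Let $\mathcal K$ be the closure of the vectors $F\Omega$, with $F$ a polynomial in the $P_{xy}$. On $\mathcal K$ define
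\begin{equation}
M_e=e^{i\p\cdot e}\,\mathcal T_{-e}P_{0e},\qquad H_\p=-t\sum_eM_e .
\end{equation}
Each $M_e$ is unitary and $M_{-e}=M_e^{-1}$, so $H_\p$ is self-adjoint with $\|H_\p\|\le4t$. It describes the hole of Brinkman and Rice \cite{BR} in the spin background $\Omega$. Let $\nu_\p$ be its spectral measure in $\Omega$. The mean of $\nu_\p$ is $(1-2\chi)\epsilon_\p$.

Take $O=\tc_0F$. Then $O^\dagger\Omega=0$, and $\tau_x(O)\Omega$ has its only hole at $x$. By (\ref{local}) and spin rotation invariance,
\begin{equation}
\big((\tc_0F)_\p,(\tc_0F')_\p\big)\to\tfrac12\av{F\Omega|F'\Omega}.
\label{iso}
\end{equation}
Since $[O,V]=0$ and $[V,K_\pm]=\pm UK_\pm$, the small correction $O'=[O,K_+-K_-]/U$ satisfies
\[
[O+O',H]=[O,K_0]+[O',K].
\]
The last term is local and of order $t^2/U$.

On singly occupied sites $\sum_\sigma\tc^\dagger_{0\sigma}\tc_{e\sigma}\tc_0=-\tc_eP_{0e}$, as one checks on $c^\dagger_{0\alpha}c^\dagger_{e\beta}|0\rangle$. Each bond term of $K_0$ annihilates $\Omega$. Hence $[O,K_0]$ and $-t\sum_e\tc_eP_{0e}F$ agree on $\Omega$, and both adjoints annihilate $\Omega$. By (\ref{local}), the Fourier transform of their difference tends to zero in norm. Translating the hole back to the origin gives
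\begin{equation}
\cL(O+O')_\p=(\tc_0\hat F)_\p+o(1),
\label{inter}
\end{equation}
where $\hat F=-t\sum_ee^{i\p\cdot e}\tau_{-e}(P_{0e}F)$, so that $\hat F\Omega=H_\p F\Omega$.

Now fix a nonreal $z$ and choose $F$ with $\|(H_\p-z)F\Omega-\Omega\|<\varepsilon$. By (\ref{iso}) and (\ref{inter}), $(\cL-z)^{-1}\tc_\p$ equals $O_\p$ up to $\varepsilon/|{\rm Im}\,z|+o(1)$. Letting $\varepsilon\to0$ and using (\ref{eta}),
\[
(c_\p,(\cL-z)^{-1}c_\p)\to\tfrac12\av{\Omega|(H_\p-z)^{-1}\Omega}.
\]
Thus $A(\p,\cdot)\to\nu_\p/2$ against continuous functions of compact support. By (\ref{mu}),
\begin{equation}
\liminf n(\p)\ge\tfrac12\big[1-\nu_\p(\{4t\})\big].
\label{edge}
\end{equation}

(iv) \emph{The band edge.} We adapt Nagaoka's connectivity argument \cite{nagaoka}. If $H_\p v=4tv$, then $M_ev=-v$ for every $e$. The product of four moves around a plaquette at the origin is a cyclic permutation of the other three spins, and it fixes $v$. Three spins 1/2 have no antisymmetric state, so $v$ is symmetric in those three.

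Call two sites $x,y\ne0$ equivalent if $P_{xy}v=v$. The eight sites surrounding the origin then lie in one class $\mathcal C$. Conjugation by $M_e$ relabels sites by the map $g_e$ that exchanges $0$ and $e$ and then subtracts $e$, so $g_e$ permutes the classes. Since $g_e(e)=-e$, it preserves $\mathcal C$. As $e\in\mathcal C$, this says that $\mathcal C\cup\{0\}$ is invariant under translation by $e$. Hence $v$ is symmetric in all spins away from the origin.

Let $S$ project on vectors symmetric in all spins, and $S'\ge S$ on those symmetric in all spins but the one at the origin. Both are decreasing limits of projectors on finite regions. Any finite region can be translated off the origin, so $\|S'\Omega\|^2=\|S\Omega\|^2=\varphi$. Therefore $S'\Omega=S\Omega\equiv\Omega_F$, and $\Omega$ and $\Omega_F$ have the same projection on the eigenspace at $4t$. But $\Omega_F$ is fixed by exchanges and translations, so $H_\p\Omega_F=\epsilon_\p\Omega_F$. We conclude that $\nu_\p(\{4t\})$ equals $\varphi$ at $\p=\Q$ and vanishes elsewhere.

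With (\ref{edge}) and the bounded second moment in (ii), this proves (b) and the middle inequality of (\ref{main}). Finally, $s_{xy}\Omega_F=0$. The vector $\Omega-\Omega_F$ has squared norm $1-\varphi$ and gives the matrix element $\chi$ on every bond. Summing over a large box yields $\chi\le(1-\varphi)\chi_H$. \hfill$\square$

\medskip
We next ask at what doping the weight begins to be lost. Put
\begin{equation}
J=\frac{4t^2}{U},\qquad\delta_c=\Big(\frac{J\chi_H}{\pi t}\Big)^{1/2},\qquad y=\frac{\delta}{\delta_c}.
\end{equation}
The scale $\delta_c$ appears in the variational picture of phase separation of Emery, Kivelson, and Lin \cite{EKL}. We borrow their trial state, but do not assume that it describes the system.

\medskip\noindent\textbf{Theorem 2.} \emph{Take the strong coupling limit with $LJ/t\to\infty$. For $y\le1$,}
\begin{equation}
\chi\ge\chi_H(1-2y)-(T/J)\ln2-o(1).
\label{chi}
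\end{equation}
\emph{There is an absolute constant $c>0$ such that, if $T/J\to0$, then for all $y$}
\begin{equation}
c\min(y,1)-o(1)\le\max_\p\big[\tfrac12-n(\p)\big]\le y+o(1).
\label{scale}
\end{equation}

\emph{Proof.} Apply $e^{X}$, with $X=(K_--K_+)/U$, to the Heisenberg ground state \cite{SW}. Expand $e^{-X}He^X$ to second order. The remainder is bounded by the norms of nested commutators of local terms, and is $O(Nt^3/U^2)$. The energy per site is then $-\av{K_-K_+}/NU+o(J)=-2J\chi_H+o(J)$.

For $y\le1$, mix this state, with probability $1-y$, and the polarized state (\ref{pol}) at $\delta'=\delta_c$. The mixture has doping $\delta$ and
\[
E'\le-4t\delta-2J\chi_H+4J\chi_Hy+o(J).
\]
Combining (\ref{lower}) and (\ref{var}),
\begin{equation}
2tW+2J(\chi_H-\chi)\le4J\chi_Hy+T\ln4+o(J).
\label{budget}
\end{equation}
This proves (\ref{chi}). With Theorem 1 it gives the upper bound in (\ref{scale}), which is trivial for $y\ge1$.

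For the lower bound we may assume that $y$ stays away from zero, since $n(\p)$ has average at most $1/2$. Put $\delta_*=\max(\delta,\delta_c)$. For $y\le1$ use (\ref{budget}), and for $y\ge1$ use (\ref{lower})--(\ref{pol}) with $\delta'=\delta$. As $\chi\le\chi_H+o(1)$, both cases give
\begin{equation}
W\le2\pi\delta\delta_*\,[1+o(1)].
\label{W}
\end{equation}
We show that so small a value of $W$ makes the holes coherent over a distance of order $\delta_*^{-1/2}$.

For a permutation of the sites, consider the unitary that permutes the operators $(-1)^xc_{x\sigma}$ and fixes the vacuum, multiplied by the sign of the permutation. These unitaries form a representation. Let $\Pi_{xy}$ represent a transposition of sites on opposite sublattices. It equals $-1$ on two empty sites, and $\sum_\sigma(\tc^\dagger_{x\sigma}\tc_{y\sigma}+{\rm h.c.})$ on one empty and one singly occupied site. On these two sectors $(1-\Pi_{xy})^2=2W_{xy}$. On one empty and one doubly occupied site, $(1-\Pi_{xy})^2\le4=4W_{xy}$. With the notation $|B|^2=\av{B^\dagger B}$, each bond therefore satisfies
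\begin{equation}
|\Pi_{xy}h_x-h_y|=|h_y(\Pi_{xy}-1)|\le2\sqrt W .
\label{step}
\end{equation}

Let $r$ lie on the odd sublattice. We claim that some walk from $0$ to $r$, of length $l\le C_0|r|$, has the transposition of $0$ and $r$ as the product of its bond transpositions. Think of a blank moving among tiles. By symmetry, take a path $x_0=0,\dots,x_j=r$ with steps $+e_1$ and $+e_2$, where $j$ is odd, and move the blank along it. It remains to carry the tile now at $x_{j-1}$ back to $x_0$. This is a product of $(j-1)/2$ three-cycles on consecutive sites of the path.

To perform them, send the blank through $r+e_1$ and down the parallel path $x_i+e_1-e_2$, which is disjoint from the first. Beside each triple, perform the three-cycle by a closed walk of bounded length. Such a walk exists because closed walks in a $5\times5$ box generate all even permutations of the tiles \cite{wilson}. Then retrace the parallel path to $r$, which restores its tiles. This proves the claim.

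Summing (\ref{step}) along the walk gives $|\Pi_{0r}h_0-h_r|\le2l\sqrt W$, that is,
\[
{\rm Re}\av{h_r\Pi_{0r}h_0}\ge\delta+d-2l^2W .
\]
The operator on the left is $\sum_\sigma\tc^\dagger_{0\sigma}\tc_{r\sigma}-h_0h_r$, plus a term that moves a doubly occupied site and has average at most $d$ in modulus. Hence
\begin{equation}
G(r)\equiv\sum_\sigma{\rm Re}\av{\tc^\dagger_{0\sigma}\tc_{r\sigma}}\ge\delta-2C_0^2|r|^2W .
\label{G}
\end{equation}

Let $u(\p)=\av{\tc_\p\tc_\p^\dagger}\ge0$. Its cosine coefficient at $r\ne0$ is $-G(r)/2$. For even $R$, consider the Fej\'er kernel
\[
\Phi(\p)=R^{-2}\Big|\sum_{x\in[1,R]^2}e^{i\p\cdot x}\Big|^2=\sum_rw_r\cos(\p\cdot r).
\]
It has unit mean, its coefficients $w_r$ are nonnegative, and those on the odd sublattice sum to $R^2/2$. By (\ref{W}) and (\ref{G}),
\begin{align*}
\max_\p u&\ge\frac1N\sum_\p u(\p)\,[\Phi(\p-\Q)-\Phi(\p)]\\
&=\sum_{r\ \rm odd}w_rG(r)\ge\frac{R^2\delta}{2}\,(1-C_1R^2\delta_*),
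\end{align*}
with $C_1$ an absolute constant. Choose the largest even $R$ with $C_1R^2\delta_*\le1/2$. Then $R\ll L$, and eventually $\max u\ge\delta/(16C_1\delta_*)$. Since $n(\p)=1/2-u(\p)+o(1)$ by (\ref{eta}), the theorem follows. \hfill$\square$

\medskip
For $\delta\ll\delta_c$ and $T\ll J$ the PES weight is thus 50\% over the whole zone. For $\delta\gtrsim\delta_c$ it is depleted by a finite amount, and Theorem 1 places the depletion near $\Q$. The two theorems also give $2c\min(y,1)\le\varphi\le2y$ in the limit, so the loss of weight comes with arbitrarily large regions of maximal spin. At $U/t=8$ the formula gives $\delta_c\approx0.3$, near the doping at which the signal fades in Ref.~\cite{HMD}. That coupling is outside the controlled regime, and the agreement may be accidental.

Realistic couplings can be treated in the t-J model,
\begin{equation}
H=-t\sum_{\av{xy}\sigma}(\tc^\dagger_{x\sigma}\tc_{y\sigma}+{\rm h.c.})-J\sum_{\av{xy}}s_{xy},
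\end{equation}
with double occupancy excluded and $n(\p)=\av{\tc^\dagger_\p\tc_\p}$. Theorems 1 and 2 hold for it as $J/t\to0$. Indeed $\eta$, $K_\pm$, and $d$ are absent, the exchange adds only $o(1)$ to (\ref{inter}), and (\ref{lower}) is replaced by the identity $E=-4t\delta+2tW-2J\chi$. At fixed $J$ we obtain an explicit number.

\medskip\noindent\textbf{Theorem 3.} \emph{Fix $J>0$ and let $L\to\infty$ and $\delta,T\to0$ at arbitrary relative rates. Put $\Delta=16t/\pi^2$. Uniformly over all momenta above $\p_F$,}
\begin{equation}
n(\p)\ge\frac12\,\frac{\Delta^2}{\Delta^2+8t^2+2J^2}-o(1).
\label{tJ}
\end{equation}

The right side is 12\% at $J/t=0.4$, 11\% at $J/t=0.8$, and above 10\% for all $J\le t$. This includes the whole range of $J/t$ examined in Ref.~\cite{HMD}. The bound also applies inside any hole pocket above $\p_F$.

\emph{Proof.} In the limit $\epsilon_\p\ge0$ and $E\to-2J\chi$. The N\'eel state, mixed with the empty lattice to match the doping, shows through (\ref{var}) that $b\equiv1-2\chi\le0$. A half-filled polarized band has $\delta'=1/2$ and $E'\to-8t/\pi^2$. Then (\ref{var}) gives
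\[
\liminf\mu\ge\mu_0\equiv\Delta-4J\chi .
\]
The exchange adds $-J\sum_e\tc_0s_{0e}$ to $[\tc_0,H]$. As in step (iii), $\cL\tc_\p=(\tc_0F)_\p+o(1)$ with
\[
F=-2J-\sum_e\alpha_eP_{0e},\qquad\alpha_e=te^{-i\p\cdot e}-J/2 .
\]
By (\ref{iso}), the weight of the spectral function tends to $1/2$. Its mean tends to $\bar\omega=-2J+(\epsilon_\p+2J)b$, so
\begin{equation}
\mu_0-\bar\omega=\Delta-b\,\epsilon_\p\ge\Delta .
\label{margin}
\end{equation}
Its variance tends to $\sigma^2=\sum_{ee'}\bar\alpha_e\alpha_{e'}C_{ee'}$, where the matrix $C_{ee'}=\av{P_{0e}P_{0e'}}-b^2$ is positive semidefinite.

For $e\ne e'$, the absence of an antisymmetric state of three spins gives
\[
\{P_{0e},P_{0e'}\}=P_{0e}+P_{0e'}+P_{ee'}-1 .
\]
By reflection symmetry, $\av{P_{0e}P_{0e'}}=b-\av{s_{ee'}}$. Write $\chi_2$ and $\chi_3$ for $\av{s_{ee'}}$ at perpendicular and opposite $e,e'$. The uniform vector is an eigenvector of $C$ with eigenvalue
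\[
\lambda_0=1+3b-4b^2-2\chi_2-\chi_3\le1 .
\]
The other eigenvalues are $1-b+\chi_3$ (twice) and $1-b+2\chi_2-\chi_3$. Since $\lambda_0\ge0$, they are at most $2+2b-4b^2\le2$. Splitting $\alpha$ into its uniform part and the rest,
\begin{equation}
\sigma^2\le\tfrac14(\epsilon_\p+2J)^2+2\big(4t^2-\tfrac14\epsilon_\p^2\big)\le8t^2+2J^2 .
\label{variance}
\end{equation}

For $\bar\omega<\lambda<\mu_0$, the Schwarz inequality bounds the weight below $\lambda$ from below by
\[
\frac{(\tc_\p,(\lambda-\cL)\tc_\p)^2}{\|(\lambda-\cL)\tc_\p\|^2}\to\frac12\,\frac{(\lambda-\bar\omega)^2}{(\lambda-\bar\omega)^2+\sigma^2}.
\]
In the limit all of this weight is occupied. Let $\lambda\uparrow\mu_0$ and use (\ref{margin}) and (\ref{variance}). \hfill$\square$

\medskip
Integrated weight alone does not make a shadow band, so we return to the strong coupling limit and resolve the energy. The centroid in Theorem 1(b) can be written as $(2\chi-1)\epsilon_{\p+\Q}$. This expression is familiar from moment calculations for one hole \cite{BR,EE}, and here it holds for the doped PES line. The centroid follows the \emph{shadow} dispersion exactly when $\chi>1/2$, that is, when $\av{\mathbf S_0\cdot\mathbf S_e}<-1/4$. By (\ref{chi}), this is guaranteed if $2\chi_Hy+(T/J)\ln2<\chi_H-1/2$.

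Correlations of longer range force weight at $\p$ and $\p+\Q$ to appear at the same energies. Relations between these two momenta are known for one hole in an ordered antiferromagnet \cite{sorella}. The following one needs order only on a finite scale. Let $\nu^\Gamma_\p(\omega)$ be the limiting line broadened by a Lorentzian of half-width $\Gamma$, and let
\[
m_R^2=\Big\langle\Big(R^{-2}\sum_{x\in[1,R]^2}(-1)^x\mathbf S_x\Big)^2\Big\rangle-\frac{3}{4R^2}.
\]

\medskip\noindent\textbf{Theorem 4.} \emph{There is an absolute constant $C_2$ such that, for all $\p$, $R\ge2$, and $0<\Gamma\le t$,}
\begin{equation}
\int\sqrt{\nu_\p^\Gamma(\omega)\,\nu^\Gamma_{\p+\Q}(\omega)}\,d\omega\ge\frac{4m_R^2}{1+C_2t/R\Gamma}.
\label{overlap}
\end{equation}

\emph{Proof.} For an $R\times R$ box $\Lambda$ containing the origin, put
\[
Z=R^{-2}\sum_{x\in\Lambda\setminus\{0\}}(-1)^x\,2\mathbf S_0\cdot\mathbf S_x .
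\]
Adding the spins on each sublattice shows that $\|Z\|\le1/2+2/R^2$. Conjugation by $M_e$ fixes $\mathbf S_0$ and sends $\mathbf S_x$ to $\mathbf S_{x-e}$ for $x\ne0,e$. It therefore reverses the sign of $Z$, apart from $O(R)$ terms of size $O(R^{-2})$. Hence $\|\{Z,H_\p\}\|=O(t/R)$.

Since $H_{\p+\Q}=-H_\p$, the two resolvents are $\mathcal G_\pm=(\pm H_\p-\omega-i\Gamma)^{-1}$. They satisfy
\[
\mathcal G_+Z=Z\mathcal G_--\mathcal G_+\{Z,H_\p\}\mathcal G_- ,
\]
and the two broadened lines are $(\Gamma/\pi)\|\mathcal G_\pm\Omega\|^2$. Using $(\Gamma/\pi)\int\mathcal G_+^\dagger\mathcal G_+\,d\omega=1$,
\begin{align*}
\av Z&=\frac\Gamma\pi\int\av{\mathcal G_+\Omega|\mathcal G_+Z\Omega}\,d\omega\\
&\le\Big(\|Z\|+\frac{\|\{Z,H_\p\}\|}{\Gamma}\Big)\int\sqrt{\nu^\Gamma_\p\nu^\Gamma_{\p+\Q}}\,d\omega .
\end{align*}
Averaged over the $R^2$ boxes, the left side is $2m_R^2$. \hfill$\square$

\medskip
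Order on the scale $t/\Gamma$ is thus sufficient at resolution $\Gamma$, a length like the one in Vilk's criterion \cite{vilk}.

The right side of (\ref{overlap}) is provably positive in the doped model. Every translation invariant Heisenberg state of minimal energy density has, after symmetry averaging, a Bragg weight at $\Q$ of at least $0.00076$ per spin component. This is the theorem of Chadha et al.\ \cite{chadha}, in the form of Corollary 1.3 of Ref.~\cite{MS}. By (\ref{chi}), our limiting states approach that set as $y,T/J\to0$. For each $R$, it follows that $m_R^2\ge0.002-3/4R^2$ once $y$ and $T/J$ are small enough. This includes $T>0$, where there is no magnetic long range order \cite{KT}. The numerical Heisenberg value $m_\infty^2\approx0.094$ \cite{sandvik} would give an overlap of at least $0.37$.

In summary, PES weight above $\p_F$ survives doping at every momentum, on arbitrarily large lattices and without any assumption of magnetic order. At strong coupling most of this weight is due to the exclusion of double occupancy. Nearest neighbor singlets protect it near $(\pi,\pi)$ and reverse the dispersion of its centroid, which makes precise the local mechanism proposed in Ref.~\cite{HMD}. The loss of weight sets in at a doping of order $\sqrt{t/U}$. We have not shown that the shadow weight forms a sharp peak, and explicit doping thresholds at $U/t=8$ or $J/t=0.4$ remain to be found. Since the integrated weight is so insensitive to the spins, the centroid and the overlap (\ref{overlap}) are better tests of a magnetic origin.

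\begin{thebibliography}{99}
\bibitem{KS} A. Kampf and J. R. Schrieffer, Phys. Rev. B \textbf{41}, 6399 (1990); \textbf{42}, 7967 (1990).
\bibitem{aebi} P. Aebi et al., Phys. Rev. Lett. \textbf{72}, 2757 (1994).
\bibitem{mans} A. Mans et al., Phys. Rev. Lett. \textbf{96}, 107007 (2006).
\bibitem{HMD} S. Haas, A. Moreo, and E. Dagotto, arXiv:cond-mat/9411018.
\bibitem{vilk} Y. M. Vilk, Phys. Rev. B \textbf{55}, 3870 (1997).
\bibitem{SW} A. B. Harris and R. V. Lange, Phys. Rev. \textbf{157}, 295 (1967); M. Takahashi, J. Phys. C \textbf{10}, 1289 (1977). The splitting of $K$ and the dressing of operators used here go back to these works.
\bibitem{EE} H. Eskes and R. Eder, Phys. Rev. B \textbf{54}, R14226 (1996). For moment sum rules see also M. Potthoff, T. Herrmann, T. Wegner, and W. Nolting, arXiv:cond-mat/9809212.
\bibitem{grover} T. Grover, arXiv:2612.19847.
\bibitem{chadha} N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer, and E. Khalaf, arXiv:2611.03241.
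\bibitem{MS} A. Mishra and A. Senthilkumar, arXiv:2612.23527.
\bibitem{sum} W. Stephan and P. Horsch, Phys. Rev. Lett. \textbf{66}, 2258 (1991); M. Randeria, R. Sensarma, N. Trivedi, and F.-C. Zhang, \emph{ibid.} \textbf{95}, 137001 (2005).
\bibitem{nagaoka} Y. Nagaoka, Phys. Rev. \textbf{147}, 392 (1966); H. Tasaki, Phys. Rev. B \textbf{40}, 9192 (1989).
\bibitem{lapa} M. F. Lapa, arXiv:2106.13818.
\bibitem{note} The N\'eel state has $\chi=1/2$. Replacing each bond of a dimer covering by $\cos\theta\,|{\uparrow\downarrow}\rangle-\sin\theta\,|{\downarrow\uparrow}\rangle$ gains at order $\theta$ and loses only at order $\theta^2$.
\bibitem{sandvik} A. W. Sandvik, Phys. Rev. B \textbf{56}, 11678 (1997). These numerical values enter none of the proofs.
\bibitem{BR} W. F. Brinkman and T. M. Rice, Phys. Rev. B \textbf{2}, 1324 (1970).
\bibitem{EKL} V. J. Emery, S. A. Kivelson, and H. Q. Lin, Phys. Rev. Lett. \textbf{64}, 475 (1990); see also P. B. Visscher, Phys. Rev. B \textbf{10}, 943 (1974).
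\bibitem{wilson} R. M. Wilson, J. Combin. Theory B \textbf{16}, 86 (1974): on a 2-connected bipartite graph other than a polygon, closed walks of the blank generate the alternating group. The theorem was applied to Nagaoka ferromagnetism by E. Bobrow, K. Stubis, and Y. Li, arXiv:1804.02347.
\bibitem{sorella} S. Sorella, arXiv:cond-mat/9511114.
\bibitem{KT} T. Koma and H. Tasaki, Phys. Rev. Lett. \textbf{68}, 3248 (1992).
\end{thebibliography}

\end{document}
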